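# A short construction of the $L^2$-indexed fractional Brownian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Richard (arXiv:1312.6069) asserts that the fractional Brownian motions indexed by $L^2(T,m)$ can be coupled so as to be Lipschitz, in mean square, in the Hurst parameter. We prove this with one integral and Taylor's formula. The proof works in every Hilbert space, is uniform on bounded sets, and gives an explicit constant of optimal order. Two complements show that our field belongs to Richard's class, and that his Gram–Schmidt recipe for choosing a member of that class can violate the estimate.

## 1. Introduction

Let $\mathcal H$ be a real Hilbert space, for example $L^2(T,m)$. For $0<h\le\frac12$ put
$$
k_h(f,g)=\tfrac12\left(\|f\|^{4h}+\|g\|^{4h}-\|f-g\|^{4h}\right).
$$
A *fractional Brownian field* is a centred real Gaussian process $(B_{h,f})$ on $(0,\frac12]\times\mathcal H$ such that each slice $B_{h,\cdot}$ has covariance $k_h$.

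The main result of Richard [8] (Section 2.2 and Theorem 3.7; we refer throughout to the arXiv text) is the existence, for separable $L^2(T,m)$, of such a field with the following property.

> **(R)** For every $\eta\in(0,\frac14)$ and every compact $D\subset\mathcal H$ there is a constant $C_{\eta,D}$ such that
> $$\mathbb E(B_{h,f}-B_{h',f})^2\le C_{\eta,D}\,(h-h')^2\qquad\text{for all } f\in D,\ \ h,h'\in[\eta,\tfrac12-\eta].$$

We prove the following stronger statement.

**Theorem 1.** *On every real Hilbert space $\mathcal H$ there is a fractional Brownian field such that, for all $\eta\in(0,\frac14)$, $h,h'\in[\eta,\frac12-\eta]$ and $f\in\mathcal H$,*
$$
\mathbb E(B_{h,f}-B_{h',f})^2\le\frac{\max(1,\|f\|^2)}{\eta^2}\,(h-h')^2. \tag{1}
$$

### Previous work

The only earlier argument for (R) that I know is Richard's. It transports the fractional Wiener spaces of Decreusefond and Üstünel [3] to abstract Wiener spaces over $L^2(T,m)$. It then matches two Gram–Schmidt bases for each $h$, proves by induction that their coefficients are analytic in $h$, and differentiates the resulting series twice. Richard later obtained spectral representations for fixed $h$, using Sazonov's theorem and the Lévy–Khintchine formula in infinite dimensions [9, 10].

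Our ingredients are classical. Writing a power of the distance as an integral of Gaussian kernels is Schoenberg's idea [11]. Using one spectral noise for all exponents is the idea behind the harmonizable multifractional Brownian motion [2]. On the line, it gives a cross-covariance proportional to the covariance at the mean exponent [1], [4, Theorem 7]. Related covariances built from variograms appear in Ma [6, 7]. I claim no novelty for this form of covariance.

### What is new

The main contribution is the proof in Section 2, which is complete by itself and uses none of the machinery above. It replaces compactness by boundedness, drops separability, and gives a constant that is optimal on the unit ball up to a factor $e^2$.

Sections 3 and 4 are not needed for Theorem 1. They compare it with the precise formulation in [8]. There, a class of fields is defined from families of isometries, and Theorem 3.7 is stated for the isometries obtained by Gram–Schmidt from an unspecified dense, linearly independent sequence.

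* Proposition 2 shows that our field belongs to that class. Only the choice of isometries changes.
* Proposition 3 shows that (R) fails for the Gram–Schmidt field of some such sequence. So the theorem must be understood as the existence statement announced in the introduction of [8].

## 2. Proof of Theorem 1

**The field.** For $0<h<\frac12$ and $r\ge0$, scaling and integration by parts give
$$
\int_0^\infty\frac{1-e^{-tr^2}}{t^{1+2h}}\,dt=a(h)\,r^{4h},\qquad a(h)=\frac{\Gamma(1-2h)}{2h}. \tag{2}
$$
Let $(G_f)_{f\in\mathcal H}$ be a centred Gaussian process with covariance $\langle f,g\rangle$, on a probability space $(\Omega',Q)$. Regard $\mathcal K=L^2((0,\infty)\times\Omega',\,dt\otimes Q;\mathbb C)$ as a real Hilbert space, and set
$$
\Psi_h(f)=\frac{e^{i\sqrt{2t}\,G_f}-1}{\sqrt{2a(h)}\;t^{h+1/2}}.
$$
The Gaussian characteristic function gives
$$
\mathbb E_Q\Big[\big(e^{i\sqrt{2t}G_f}-1\big)\big(e^{-i\sqrt{2t}G_g}-1\big)\Big]
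=\big(1-e^{-t\|f\|^2}\big)+\big(1-e^{-t\|g\|^2}\big)-\big(1-e^{-t\|f-g\|^2}\big).
$$
Apply (2) at the midpoint $\bar h=(h+h')/2$. We find that $\Psi_h(f)\in\mathcal K$ and
$$
\langle\Psi_h(f),\Psi_{h'}(g)\rangle=\rho\,k_{\bar h}(f,g),\qquad \rho=\frac{a(\bar h)}{\sqrt{a(h)a(h')}}. \tag{3}
$$
Being a Gram kernel, (3) is the covariance of a centred Gaussian process $B$ on $(0,\frac12)\times\mathcal H$. When $h=h'$ we have $\rho=1$, so $B_{h,\cdot}$ has covariance $k_h$. Since $k_{1/2}(f,g)=\langle f,g\rangle$, we complete the field by taking for $B_{1/2,\cdot}$ an independent copy of $G$.

**The estimate.** Put $r=\|f\|$. By (3),
$$
\mathbb E(B_{h,f}-B_{h',f})^2=\big(r^{2h}-r^{2h'}\big)^2+2(1-\rho)\,r^{2h+2h'}. \tag{4}
$$
Let $h,h'\in I=[\eta,\frac12-\eta]$ and $M=\max(1,r)$. We may assume $r>0$.

For $x\in I$ we have $r^{2x}\le Me^{-2\eta|\log r|}$. Since $ye^{-y}\le1/e$,
$$
\Big|\frac{d}{dx}r^{2x}\Big|=2|\log r|\,r^{2x}\le\frac{M}{e\eta}.
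$$
Next, Taylor's formula at $\bar h$ for the smooth function $L=\log a$ gives
$$
1-\rho\le-\log\rho=\frac{L(h)+L(h')}2-L(\bar h)\le\frac{(h-h')^2}{8}\max_I|L''|.
$$
Inserted in (4), these two bounds already prove (R).

For the explicit constant, use $(\log\Gamma)''(y)=\sum_{n\ge0}(n+y)^{-2}$. For $x\in I$,
$$
0<L''(x)=\frac1{x^2}+\sum_{n\ge1}\frac1{(n/2-x)^2}\le\frac2{\eta^2}+\frac{2\pi^2}3\le\frac3{\eta^2}.
$$
Thus (4) is at most $(e^{-2}+\frac34)M^2\eta^{-2}(h-h')^2$, and $e^{-2}+\frac34<1$. ∎

### Remarks

**Joint increments.** For $h\le h'$ in $I$, the triangle inequality and (1) give
$$
\mathbb E(B_{h,f}-B_{h',g})^2\le2\|f-g\|^{4h}+2\eta^{-2}\max(1,\|g\|^2)(h-h')^2.
$$
This contains the estimate of [8, Corollary 3.8].

**The order $\eta^{-2}$ is optimal.** In any fractional Brownian field, $B_{h,f}$ has standard deviation $r^{2h}$. Hence the left side of (1) is at least $(r^{2h}-r^{2h'})^2$. Take $r=e^{-1/(2\eta)}$ and $h=\eta$, and let $h'\downarrow\eta$. If $\mathcal H\ne\{0\}$, this shows that every valid constant on the unit ball is at least $(e\eta)^{-2}$.

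**The estimate cannot extend to $h=\frac12$.** In any fractional Brownian field, if $\|f\|=1$, then $B_{h,f}+B_{h,-f}$ has standard deviation $\sqrt{4-2^{4h}}$. This is not Lipschitz at $\frac12$.

## 3. The field belongs to Richard's class

From now on $\mathcal H$ is separable and infinite-dimensional, as the construction in [8] requires. Both complements use averaging over many orthogonal directions, a device going back to Lévy's work on Brownian motion indexed by Hilbert space [5].

Let $H(k_h)$ be the reproducing kernel Hilbert space of $k_h$. The fields of [8, Definition 2.8] are, in law, the centred Gaussian fields with covariance
$$
\big\langle J_hk_h(f,\cdot),\,J_{h'}k_{h'}(g,\cdot)\big\rangle_{L^2[0,1]}, \tag{5}
$$
where each $J_h:H(k_h)\to L^2[0,1]$ is unitary. In the notation of [8], $J_h=K_h^{-1}u_h^{-1}$. Here $K_h$ is a fixed unitary from $L^2[0,1]$ onto the Cameron–Martin space of ordinary fractional Brownian motion, and $u_h$ is the isometry to be chosen.

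**Proposition 2.** *The field in Theorem 1 can be taken to have a covariance of the form (5).*

*Proof.* For $h<\frac12$, let $V_h\subset\mathcal K$ be the closed real span of $\Psi_h(\mathcal H)$. We first show that $V_h$ does not depend on $h$.

Fix $f\in\mathcal H$, $u\ge0$ and an orthonormal sequence $(z_j)$ in $\mathcal H$. Then
$$
e^{i\sqrt{2tu}\,G_{z_j}}\,\Psi_h(f)=\Psi_h(f+\sqrt u\,z_j)-\Psi_h(\sqrt u\,z_j)\in V_h.
$$
Average over $j$. The law of large numbers and dominated convergence give $e^{-ut}\Psi_h(f)\in V_h$.

Consider the finite measure $\nu(dt)=\mathbb E_Q|\Psi_h(f)(t,\cdot)|^2\,dt$. By uniqueness of Laplace transforms, the functions $e^{-ut}$ span a dense subspace of the real space $L^2(\nu)$. Hence $w(t)\Psi_h(f)\in V_h$ for every real function $w$ such that this product lies in $\mathcal K$. The vector $\Psi_{h'}(f)$ is such a product. So $V_{h'}\subset V_h$, and by symmetry all the $V_h$ equal one space $V$.

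The space $V$ is separable because $\Psi_h$ is continuous. It is infinite-dimensional because $\Psi_h$ preserves linear independence. Indeed, if $f_1,\dots,f_n$ are linearly independent, then $(G_{f_j})$ has full support in $\mathbb R^n$. So $\sum c_j\Psi_h(f_j)=0$ forces $\sum c_j(e^{ix_j}-1)=0$ for all $x\in\mathbb R^n$, and every $c_j$ vanishes.

Choose unitaries $\Psi_{1/2}:\mathcal H\to V$ and $U:V\to L^2[0,1]$. For each $h\in(0,\frac12]$, the rule $J_hk_h(f,\cdot)=U\Psi_h(f)$ preserves inner products and maps a total set onto a total set. It therefore defines a unitary. The resulting field (5) has covariance (3) for $h,h'<\frac12$, so it satisfies (1). ∎

## 4. The Gram–Schmidt choice can fail

The isometries chosen in [8] can be described as follows. For each $h<\frac12$, an orthonormal sequence $(\kappa_n^h)_{n\ge1}$ in $L^2[0,1]$ is fixed. In [8] it comes from the Volterra kernels at dyadic times, but we allow any choice.

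Take a dense, linearly independent sequence $(f_n)$ in $\mathcal H$, and identify $k_h(f,\cdot)$ with $\Psi_h(f)$. Gram–Schmidt turns $(\Psi_h(f_n))$ into an orthonormal basis $(\phi_n^h)$ of $V$. Let $A_h$ be the isometry with $A_h\phi_n^h=\kappa_n^h$. The *Gram–Schmidt field* $Y$ has covariance $\langle A_h\Psi_h(f),A_{h'}\Psi_{h'}(g)\rangle$.

The argument in [8] deduces convergence of derivatives from uniform convergence of analytic functions on a real interval. That inference needs convergence on a complex neighbourhood, and here the conclusion can be false.

**Proposition 3.** *Put $h_\ell^\pm=\frac14\pm2^{-\ell-2}$ for $\ell\ge1$. For any choice of the $\kappa_n^h$, there are a dense, linearly independent sequence $(f_n)$ and vectors $g_\ell\to0$ such that*
$$
\mathbb E\big(Y_{h_\ell^+,g_\ell}-Y_{h_\ell^-,g_\ell}\big)^2\ge\frac1{16\ell^2}\qquad(\ell\ge1).
$$
*In particular, $Y$ violates (R) for $\eta=\frac18$ and the compact set $D=\{0,g_1,g_2,\dots\}$.*

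The reason is that the quality of a linear prediction can change abruptly with $h$.

**Lemma 4.** *Let $z,x_1,\dots,x_N,y_1,\dots,y_N$ be orthonormal, let $s>0$, and put*
$$p_j^\pm=s\Big(x_j\pm\frac{z+y_j}N\Big).$$
*Let $F$ consist of these $2N$ points and finitely many vectors orthogonal to $z$ and to all $x_j,y_j$. Then the projection of $X_h=\Psi_h(sz)-\Psi_h(-sz)$ onto $\operatorname{span}\Psi_h(F)$ has squared norm $s^{4h}q_N(h)$, where $q_N(h)$ depends only on $N$ and $h$, and*
$$
\lim_{N\to\infty}q_N(h)=\begin{cases}0,&0<h<\frac14,\\[2pt] 4h\,4^h>1,&\frac14<h<\frac12.\end{cases}
$$

*Proof.* By scaling, take $s=1$. Every orthogonal map $O$ of $\mathcal H$ preserves $k_h$, so it induces a unitary $\Psi_h(f)\mapsto\Psi_h(Of)$ of $V$.

The reflection that negates $z$ and all $y_j$, and fixes their orthogonal complement, preserves $F$ and negates $X_h$. Permutations of the pairs $(x_j,y_j)$ preserve both $F$ and $X_h$. The projection of $X_h$ inherits these symmetries, so it is a multiple of
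$$
S=\sum_{j=1}^N\Delta_j,\qquad\Delta_j=\Psi_h(p_j^+)-\Psi_h(p_j^-).
$$
Write $\varepsilon=1/N$ and $b=4h\,4^h$. The formula for $k_h$ gives, for $j\ne j'$,
$$
\begin{aligned}
\|\Delta_j\|^2&=(8\varepsilon^2)^{2h},\\
\langle\Delta_j,\Delta_{j'}\rangle&=(2+6\varepsilon^2)^{2h}-(2+2\varepsilon^2)^{2h}\sim b\varepsilon^2,\\
\langle X_h,\Delta_j\rangle&=(2+2\varepsilon+2\varepsilon^2)^{2h}-(2-2\varepsilon+2\varepsilon^2)^{2h}\sim b\varepsilon.
\end{aligned}
$$
Therefore
$$
q_N(h)=\frac{\langle X_h,S\rangle^2}{\|S\|^2}=\frac{b^2+o(1)}{8^{2h}N^{1-4h}+b+o(1)},
$$
which has the stated limits. ∎

*Proof of Proposition 3.* Let $(O_\ell)$ be a countable base of nonempty open subsets of $\mathcal H$. We build the list $(f_n)$ in finite stages. At stage $\ell$, write $s=1/\ell$ and $h^\pm=h_\ell^\pm$, and perform three steps.

1. By Lemma 4, choose $N$ so large that
$$s^{2h^+}\sqrt{q_N(h^+)}\ge s,\qquad s^{2h^-}\sqrt{q_N(h^-)}\le s/4.$$
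Choose orthonormal vectors $z,x_j,y_j$ orthogonal to the current list, and append the points $p_j^\pm$. Let $n$ be the new length of the list.

2. Let $P$ be the orthogonal projection onto $\operatorname{span}(\kappa_1^{h^+},\dots,\kappa_n^{h^+})$. Bessel's inequality gives $\sum_j\|P\kappa_j^{h^-}\|^2\le n$. Choose $n'\ge n$ with
$$\sum_{j>n'}\|P\kappa_j^{h^-}\|^2\le(s/8)^2.$$
Extend the list to length $n'$ with orthonormal vectors orthogonal to the current list and to $z$ and all $x_j,y_j$.

3. Append a point of $O_\ell$ outside the span of the list.

The resulting sequence is linearly independent, and step 3 makes it dense.

Fix a stage and keep its notation. Lemma 4 applies both to $\{f_1,\dots,f_n\}$ and to $\{f_1,\dots,f_{n'}\}$. The first application gives
$$\|PA_{h^+}X_{h^+}\|=s^{2h^+}\sqrt{q_N(h^+)}\ge s.$$
Now split $A_{h^-}X_{h^-}=\sum_j\langle X_{h^-},\phi_j^{h^-}\rangle\,\kappa_j^{h^-}$ at the index $n'$. By the second application, the initial part has norm at most $s/4$. For the tail, use Cauchy–Schwarz and $\|X_{h^-}\|=(2s)^{2h^-}\le2$. This gives
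$$\|PA_{h^-}X_{h^-}\|\le\frac s4+2\cdot\frac s8=\frac s2.$$
Hence $\|A_{h^+}X_{h^+}-A_{h^-}X_{h^-}\|\ge s/2$. By the definition of $X_h$, one of the two points $g_\ell=\pm sz$ satisfies
$$\|A_{h^+}\Psi_{h^+}(g_\ell)-A_{h^-}\Psi_{h^-}(g_\ell)\|\ge\frac s4=\frac1{4\ell}.$$
Since $\|g_\ell\|=1/\ell$ and $h^+-h^-=2^{-\ell-1}$, the proposition follows. ∎

Proposition 3 does not decide whether some specially chosen sequence makes the Gram–Schmidt field satisfy (R).
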